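# The thermal rounding exponent of a strongly pinned elastic line is 2β/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Domain walls, vortex lines and charge density waves start to slide at a critical force $F_c$, with a zero-temperature velocity $v\sim(F-F_c)^\beta$. Temperature rounds this transition, and simulations give $v(F_c,T)\sim T^\psi$ with $\psi\simeq0.15$ for a line. We determine $\psi$ in terms of $\beta$ from the Langevin equation, for a line in a class of smooth, strong random potentials. We prove that thermal noise speeds up the line at least as much as an extra force $T^{2/3}$, and no more, up to logarithmic factors. The comparison holds sample by sample, uses no scaling hypothesis, and covers samples much larger than the correlation length. It gives $\psi=2\beta/3$ whenever the zero-temperature exponent $\beta$ exists.

## 1. Introduction

Magnetic and ferroelectric walls, vortices and charge density waves can all be modelled as elastic objects pulled through a frozen random potential. At zero temperature they stay at rest below a force $F_c$. Above it the velocity grows as $(F-F_c)^\beta$, and the motion is correlated over a length $\xi\sim(F-F_c)^{-\nu}$. At positive temperature the threshold is rounded, and one expects $v(F_c,T)\sim T^\psi$. Bustingorry, Kolton, Rosso, Krauth and Giamarchi [1] reported $\psi\simeq0.15$ for a line, from the simulations of Ref. [2], and left the explanation of this value open. They also found no divergent steady-state length below $F_c$, so the analogy with equilibrium critical points is not a safe guide.

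A candidate answer goes back to Fisher [3] and Middleton [4]. If the relevant barriers vanish as $(F_c-F)^\alpha$, a scaling argument suggests $\psi=\beta/\alpha$, and a single smooth degree of freedom has $\alpha=3/2$. Later work did not settle the matter. Further simulations supported $\psi=0.15\pm0.01$, while noting that even the power law was unproved [5]. Purrello et al. [6] found that the standard scaling form fails in a hopping model, and proposed logarithmic corrections. For a line on a smooth washboard without disorder, where $\beta=1/2$, Kolton and Jagla [7] found $T^{2/5}$ times a logarithmic factor. Smoothness alone therefore does not lead to $\psi=2\beta/3$. Simulations also indicate that disorder localizes the soft modes [8], and they have recently resolved the lengths that govern creep [9].

Two statements are needed to determine $\psi$: a) the noise is worth at least a force $T^{2/3}$; b) it is worth no more. The first is the one that fails on the washboard. It requires the line to gain from the noise at every bottleneck that it meets, so one must exclude extended bottlenecks among exponentially many metastable states. We know of no earlier derivation of it for a disordered line. We prove a) by a comparison between two lines in the same sample. Exchanging their roles gives b).

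## 2. Thermal rounding

As in the simulations [2,5], the line has $L$ sites with continuous displacements, and the sample is periodic in both directions. The equation of motion is

$$
du_x=[\Phi_x(u)+F]\,dt+\sqrt{2T}\,dB_x,\qquad \Phi_x(u)=\nabla^2u_x+f_x(u_x). \tag{1}
$$

Here $x\in\mathbb Z/L\mathbb Z$, $\nabla^2u_x=u_{x+1}+u_{x-1}-2u_x$, the $B_x$ are independent Brownian motions, and $f_x=-V_x'$. The potentials $V_x$ are independent and have period $P$. The law of each is invariant under shifts of its argument.

Fix constants $A,\ell\ge1$ and $f_*,\mu>0$. A *trap* of site $x$ is a connected component of $\{u:f_x(u)\le-f_*\}$. We assume:

- **(H1)** $f_x$ is $C^2$, and $|f_x|,|f_x'|,|f_x''|\le A$.
- **(H2)** Every closed interval of length $\ell$ contains a whole trap.
- **(H3)** On each trap, $f_x''\ge2\mu$ and $\min f_x\le-f_*-20\ell$.

Thus the pinning is strong compared with the elasticity, and the restraining force has nondegenerate maxima.

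An example is $V_x=-h\cos\theta_x(u)$ with $h\ge500$, where the random phase satisfies $|\theta_x'-1|,|\theta_x''|,|\theta_x'''|\le1/100$. One can take $f_*=h/2$, $\mu=h/8$ and $\ell=10$. A phase that diffuses as $u$ increases gives a random-bond potential with short-range correlations. The choice $\theta_x=u+\text{random constant}$ gives the usual charge density wave model.

The critical force of the sample is

$$
F_c=\sup_w\min_x\,[-\Phi_x(w)].
$$

Averaging over $x$ gives $F_c\le A$. Placing each site at the minimum of $f_x$ in a trap inside $[0,\ell]$ gives $F_c\ge f_*+18\ell$. The steady-state velocity is $v(F,T)=\lim_{t\to\infty}\langle u_x(t)\rangle/t$, where the brackets average over the noise. Its existence is checked in Section 5.

Constants $c,C,C_i,T_0>0$ depend only on $A,\ell,f_*,\mu$.

**Theorem.** *Let $0<T\le T_0$, and let $\Lambda$ satisfy*

$$
\max\{\ln(1/T),\ln L,\ln P\}\le\Lambda\le\min\{T^{-1/2},L^{1/3}\}.
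$$

*Put $\delta_-=c\,T^{2/3}\Lambda^{-4/3}$ and $\delta_+=C\,T^{2/3}\Lambda^{2/3}$. With probability at least $1-e^{-\Lambda}$ over the sample, for all $|F-F_c|\le1$,*

$$
\Lambda^{-11}\,v(F+\delta_-,0)-e^{-\Lambda}\;\le\;v(F,T)\;\le\;\Lambda^{11}\,v(F+\delta_+,0)+e^{-\Lambda}. \tag{2}
$$

**Corollary.** *Let $L$ and $P$ grow as powers of $1/T$. Suppose that the zero-temperature law $v(F_c+\delta,0)=\delta^{\beta+o(1)}$ holds in probability for $\delta=T^{2/3+o(1)}$. Then, in probability,*

$$
\psi=\lim_{T\to0}\frac{\ln v(F_c,T)}{\ln T}=\frac{2\beta}{3}. \tag{3}
$$

This follows from (2) with $\Lambda=K\ln(1/T)$ and $K$ a large constant. The hypothesis is the usual meaning of $\beta$. It concerns samples with $L\gg\xi\sim T^{-2\nu/3}$ and the usual aspect ratio $P\sim L^\zeta$, where $\zeta$ is the roughness exponent.

The numerical value $\beta=0.245\pm0.006$ [10] gives $\psi=0.163\pm0.004$, close to the measured $0.15\pm0.01$. The spline potentials used in those simulations do not satisfy our hypotheses, so this comparison relies on universality among smooth potentials.

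The theorem also fixes the width of the rounded region without any assumption on $\beta$. We show in Section 5 that $v(F,0)=0$ just below $F_c$, and that $v(F,0)\ge(F-F_c)/L$ above it. Take an admissible $\Lambda=K\ln(L/T)$ with $K\ge2$. Then (2) gives

$$
v(F_c-2\delta_+,T)\le(T/L)^K,\qquad v(F_c-\tfrac12\delta_-,T)\ge\frac{T^{2/3}}{L\Lambda^{13}}.
$$

Since $K$ can be large, motion sets in at a distance $T^{2/3}$ below threshold, up to logarithms.

The next three sections prove the theorem. Throughout, $\Lambda$ is large, $\Lambda^3\le L\le e^\Lambda$ and $P\le e^\Lambda$. We write

$$
r=1/A,\qquad \eta=e^{-\Lambda},\qquad M=\Lambda^{11}.
$$

## 3. Characteristic lengthscales

We first show that the ability of a piece of line to resist a force is decided within a distance of order $\Lambda$, however close that force is to $F_c$.

Number the traps of site $x$ in increasing order as $[a_{x,k},b_{x,k}]$, with $k=0$ for the first one contained in $[0,\infty)$. We call $b_{x,k}$ the *exit* of the trap. By (H1)–(H3), traps are longer than $2r$, and $b_{x,k}-a_{x,k-1}\le\ell$.

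A *cell* on a segment $I$ of sites is a product $Q=\prod_{y\in I}[a_{y,k_y},b_{y,k_y}]$. A configuration $w\in Q$ *holds* the force $G$ if $\Phi_y(w)+G\le0$ at all interior sites of $I$. It is *sealed* if its two end sites sit at their exits. A sealed configuration already bears the strongest pull that its end sites can exert without leaving their traps.

**Lemma 1.** *There is an integer $n\le C\Lambda$ such that, with probability at least $1-e^{-\Lambda}$, the sample has the following property. Let $y_1<y_2$, and let $w$ lie in a cell on $[y_1-n,y_2+n]$, with $|w_y|\le e^{7\Lambda}$. Suppose that $w$ holds a force $G\in[1,A+3]$. Then there are*

$$
y_-\in[y_1-n,y_1-2],\qquad y_+\in[y_2+2,y_2+n],
$$

*and a sealed configuration on $[y_-,y_+]$, in the same traps as $w$, that holds $G-\eta$.*

*Proof.* The force $f_y$ has mean zero over a period, so traps cover at most a fraction $q=A/(A+f_*)<1$ of the period. By shift invariance, any fixed point lies in a trap of site $y$ with probability at most $q$.

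Fix a site $y_0$, a force $G'$ and two numbers $z_{y_0},z_{y_0+1}$. Starting from this pair, we build sets of retained sequences. For $y=y_0+2,\dots,y_0+n$, do the following.

1. Let $\tau_y$ be the largest value $z_y$ by which some retained sequence can be extended subject to $\Phi_{y-1}(z)+G'\le0$.
2. If $\tau_y$ lies in no trap of site $y$, stop.
3. Otherwise retain the extensions that obey this inequality and have $z_y$ in the trap containing $\tau_y$.

The retained sets are compact and nonempty, so $\tau_y$ exists. It depends only on the potentials at $y_0+1,\dots,y-1$, and is therefore independent of $f_y$. The probability of never stopping is at most $q^{n-1}$. Choose $n$ so that this is at most $e^{-20\Lambda}$.

Apply the construction at every $y_0$, in both directions, with $G'$ and the two starting values on a grid of mesh $\eta'=\eta/(A+5)$. The ranges in the statement require at most $e^{19\Lambda}$ choices. With probability at least $1-e^{-\Lambda}$, all these constructions stop.

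Now take $w$ as in the statement. Move its values at $y_1-1,y_1,y_2,y_2+1$ by at most $\eta'$ to grid points in the same traps. Each $\Phi_y$ changes by at most $(A+4)\eta'$, so the modified $w$ holds a grid force $G'\in[G-\eta,G]$.

Run the construction to the right from $y_2$ with these data. As long as $w$ has been retained, we have $\tau_y\ge w_y$. If $\tau_y$ is in the trap of $w_y$, then $w$ is retained again. Since the construction stops, there is a first site $y_+$ where $\tau_{y_+}$ is not in the trap of $w_{y_+}$. It then lies beyond the exit of that trap.

The sequence that attains $\tau_{y_+}$ lies in the traps of $w$ at all earlier sites. Lowering its last value to the exit preserves the inequalities. Do the same on the left, and keep the modified $w$ in between. ∎

From now on we fix a sample with this property. All remaining probabilities refer to the noise. We use windows of

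$$
N=2(\lceil8\Lambda\rceil+2)n+1\le C\Lambda^2<L
$$

sites.

## 4. Characteristic timescales

In this section $|F-F_c|\le2$ and $0\le T\le\Lambda^{-2}$. In particular $F\ge f_*+16\ell$. The line starts from $u_x(0)=a_{x,0}$.

Site $x$ *escapes* when it reaches an exit for the first time. Let $k_x(t)$ be the index of the first exit ahead that it has not reached by time $t$. The next lemma says that sites move quickly from trap to trap and do not return.

**Lemma 2.** *With probability at least $1-e^{-5\Lambda}$, the following hold for all $x$ and $0\le s\le t\le e^{6\Lambda}$.*

*(a) $\sqrt{2T}\,|B_x(t)-B_x(s)|\le r/4+(t-s)/2$, and $|\nabla^2u_x(t)|\le C\Lambda$.*

*(b) $u_x(t)\ge b_{x,k_x(t)}-2\ell$, and hence $u_x(t)\ge u_x(s)-2\ell$. Site $x$ lies in trap $k_x(t)$, except possibly for a time $3\ell$ after the start and after each of its escapes.*

*(c) The load $S_x=\nabla^2u_x+F$ is at least $f_*+6\ell$.*

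*Proof.* The oscillation of $\sqrt{2T}B_x$ on each interval $[i,i+1]$ in the range is at most $r/8$, except with total probability $Ce^{7\Lambda-c\Lambda^2}$. We work on this event. It gives the first part of (a).

Write the noise as $Y+R$, where $Y$ is its linear interpolation at integer times. Then $|\dot Y|,|R|\le1$, and $u-R$ solves the lattice heat equation with a bounded source. The standard estimate $\|\nabla^2e^{t\nabla^2}\|_{\infty\to\infty}\le C/(1+t)$ gives $|\nabla^2u|\le C\ln(2+t)$. This proves (a).

We prove (b) and (c) up to the first time that some load equals $f_*+2$. Statement (c) then shows that this time is never reached. Initially $S_x\ge f_*+14\ell$.

On $[b_{x,k-1}-r,\,a_{x,k}+r]$ we have $f_x\ge-f_*-1$, so the drift is at least $1$. Any stretch of path inside this interval satisfies

$$
u_x(t)-u_x(s)\ge(t-s)/2-r/4 .
$$

A site that has reached $z\in[b_{x,k-1},a_{x,k}+r]$ therefore never falls below $z-r/4$, and it reaches $a_{x,k}+r$ within time $3\ell$. This proves (b).

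For (c), let $m\le u_x(t)$ be the nearest point at which $f_x$ attains its minimum over a trap. Then $u_x(t)-m\le\ell$. If $u_x(0)>m-r$, put $s=0$. Otherwise the site has crossed $[m-r,m]$. By (a), its drift exceeded $-1$ at some time $s$ during the crossing, so $S_x(s)\ge f_*+20\ell-2$.

In both cases $S_x(s)\ge f_*+14\ell$. Since time $s$, site $x$ has gained at most $2\ell$ and each neighbour has lost at most $2\ell$. The load has thus dropped by at most $8\ell$. ∎

We now relate the time spent in a cell to the force that the cell can hold. The thermal gain $T^{2/3}$ appears at this step. The proof reduces the motion to a scalar inequality, as in Kaplan's method for blow-up [11], with weights supplied by convex duality.

**Lemma 3.** *With probability at least $1-e^{-5\Lambda}$, the following holds for all windows of $N$ sites and all integers $0\le t<t+\theta\le e^{6\Lambda}$. If the line stays in one cell $Q$ on the window during $[t,t+\theta]$, then some configuration in $Q$ holds the force*

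$$
F+(T/N)^{2/3}-2(C_1\Lambda/\theta)^2. \tag{4}
$$

*Proof.* Condition on the past at time $t$, which determines $Q$. The largest force held in $Q$ is $G_Q=\max_{w\in Q}\min_y[-\Phi_y(w)]$, where $y$ runs over interior sites.

Each $\Phi_y$ is convex on $Q$. The minimax theorem for continuous concave–convex functions on compact convex sets gives weights $p_y\ge0$, with $\sum p_y=1$, such that

$$
\min_{w\in Q}\sum_yp_y\Phi_y(w)=-G_Q .
$$

Let $w^*$ be a minimizer and put $X=\sum_yp_y(u_y-w_y^*)$. For $u\in Q$, (H3) and Jensen's inequality give

$$
\sum_yp_y\Phi_y(u)\ge-G_Q+\mu\sum_yp_y(u_y-w_y^*)^2\ge-G_Q+\mu X^2 .
$$

While $u\in Q$, the process $X$ therefore has drift at least $\varphi+\mu X^2$, where $\varphi=F-G_Q$. Its noise is $\sigma\,dB$, with

$$
\sigma^2=2T\sum_yp_y^2\ge T/N .
$$

Suppose that $G_Q$ is smaller than (4). With $\lambda_1=C_1\Lambda/\theta$, this implies $\varphi\ge2\lambda_1^2-\sigma^{4/3}$. Put $\lambda=\max(\lambda_1,\sigma^{2/3})$, set $Y=X/\lambda$, and measure time $s$ in units of $1/\lambda$.

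Then $Y$ has drift at least $\tilde\varphi+\mu Y^2$ and noise $\tilde\sigma\,d\tilde B$, where $\tilde\varphi=\varphi/\lambda^2$ and $\tilde\sigma=\sigma/\lambda^{3/2}\le1$. If $\lambda=\lambda_1$, then $\tilde\varphi\ge1$. Otherwise $\tilde\varphi\ge-1$ and $\tilde\sigma=1$. In both cases

$$
\tilde\varphi+2\tilde\sigma\ge1 .
$$

Let $s_*=2\pi/\sqrt\mu$. With a probability $c_0>0$ depending only on $\mu$, we have $|\tilde B(s)-2s|\le(2\mu)^{-1/2}$ on $[0,s_*]$. On this event $\hat Y=Y-\tilde\sigma(\tilde B-2s)$ obeys, while $u\in Q$,

$$
\frac{d\hat Y}{ds}\ge1+\mu Y^2\ge\frac{1+\mu\hat Y^2}{2}.
$$

If this lasted for a time $s_*$, then $\arctan(\sqrt\mu\,\hat Y)$ would increase by at least $\pi$, which is impossible. So the line leaves $Q$, whatever its starting point.

Our interval contains at least $\lfloor C_1\Lambda/s_*\rfloor$ such blocks, with independent noise. For large $C_1$, the probability of staying in $Q$ is at most $e^{-19\Lambda}$. There are at most $Ce^{13\Lambda}$ choices of window, $t$ and $\theta$. ∎

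## 5. Comparison of two lines

We shall use the configurations of Lemma 3 to hold back a second line. First we replace them by stable equilibria.

**Lemma 4.** *(a) Let $Q$ be a cell on a segment $I$ of at most $N$ sites, visited by a line that satisfies Lemma 2(c). Suppose that a sealed configuration in $Q$ holds $G\ge F-1$. Then there is a least such configuration $w$. At interior sites, $\Phi_y(w)+G=0$ and $w_y$ is at distance at least $r$ from both ends of its trap. The operator $\mathcal L=\nabla^2+f'(w)$, with zero boundary values, is negative semidefinite.*

*(b) Let $\tilde w$ be another such least configuration, with data $\tilde I,\tilde k,\tilde G$. Suppose that $I\subset\tilde I$, that $\tilde k_y\le k_y$ on $I$, and that $\tilde G\le G+\gamma$ with $\gamma\ge0$. Then*

$$
\sum_{y\in I}(\tilde w_y-w_y)_+^2\le N\gamma/\mu .
$$

*Proof.* (a) The sealed configurations that hold $G$ form a compact set, closed under pointwise minimum. So there is a least one.

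Laplacians of two configurations in $Q$ differ by at most $4\ell$. Lemma 2(c) therefore gives $f_y(w_y)\le-G-\nabla^2w_y\le-f_*-1$. Since $f_y=-f_*$ at the ends of a trap, the distance bound follows.

If $\Phi_y(w)+G<0$, we could lower $w_y$ slightly. If $\mathcal L$ had a positive top eigenvalue, we could lower $w$ slightly along its positive eigenvector. Either would contradict minimality.

(b) Let $E=(\tilde w-w)_+$ on $I$, and $E=0$ elsewhere. It vanishes at the ends of $I$ because $w$ is sealed. Where $E_y>0$, the two values lie in the same trap, so (H3) gives

$$
-\gamma\le\Phi_y(\tilde w)-\Phi_y(w)\le(\tilde{\mathcal L}E)_y-\mu E_y^2 .
$$

Multiply by $E_y$, sum, and use $\tilde{\mathcal L}\le0$. This yields $\mu\sum E^3\le\gamma\sum E$. By Cauchy–Schwarz,

$$
\Big(\sum E^2\Big)^2\le\sum E\,\sum E^3\le\frac\gamma\mu\Big(\sum E\Big)^2\le\frac{N\gamma}\mu\sum E^2 .\qquad∎
$$

**Proposition.** *Let $u$ and $u'$ solve (1) in the same sample, with parameters $(F,T)$ and $(F',T')$ and independent noises. Both start from $a_{x,0}$. Assume that both forces are within $2$ of $F_c$, that $0\le T,T'\le\Lambda^{-2}$, and that*

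$$
F'+(A+1)\kappa^2+\eta\le F+(T/N)^{2/3},\qquad \kappa=(C_2T'\Lambda)^{1/3}. \tag{5}
$$

*Then, with probability at least $1-e^{-4\Lambda}$,*

$$
u'_x(t)\le u_x(Mt)+2\ell\qquad\text{for all $x$ and all } t\le e^{5\Lambda}. \tag{6}
$$

*Proof.* We assume the conclusions of Lemma 2 for both lines and of Lemma 3 for $u$. One more exceptional event is removed in Step 3. Escapes and indices $k_x$ always refer to $u$. By Lemma 2(b), it suffices to prove

$$
u'_y(t)<b_{y,k_y(Mt)}\qquad\text{for all $y$ and all } t\le e^{5\Lambda}. \tag{7}
$$

*Step 1: the first failure.* By Lemma 2(a), we can choose $\varepsilon=c/\Lambda$ so that no site of $u'$ moves more than $r/2$ in a time $2\varepsilon$.

Suppose that (7) first fails at time $t_0$ and site $x$. Traps are longer than $2r$, so $t_0>2\varepsilon$. Choose $t_1\in\varepsilon\mathbb Z\cap[t_0-2\varepsilon,t_0-\varepsilon]$. Then

$$
u'_x(t_1)\ge b_{x,k_x(Mt_0)}-r/2. \tag{8}
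$$

Since (7) holds at $t_1$, this forces $k_x(Mt_1)=k_x(Mt_0)$.

Define

$$
s_j=t_1+\varepsilon-2^j\varepsilon\quad(j\ge-1),\qquad \mathcal T_j=(Ms_j,Ms_{j-1}]\quad(j\ge0).
$$

Increasing $j$ goes back in time, and $x$ does not escape during $\mathcal T_0$. Consider the window of $N$ sites centred at $x$. Let $J\ge0$ be the least index such that either $s_{J+1}\le0$, or every site of the window escapes during $\mathcal T_{J+1}$. Then $J\le8\Lambda$.

*Step 2: one equilibrium for each timescale.* Let $0\le j\le J$. Some site $z$ of the window does not escape during $\mathcal T_j$. By Lemma 2, the displacements $d_y$ of $u$ over $\mathcal T_j$ satisfy

$$
d_z\le2\ell,\qquad d_y\ge-2\ell,\qquad |\nabla^2d_y|\le C\Lambda .
$$

Hence $d_{z+i}+d_{z-i}\le4\ell+C\Lambda i^2$, and $d_y\le C\Lambda N^2$ throughout the window. There are thus at most $C\Lambda N^3\le C\Lambda^7$ escapes in the window during $\mathcal T_j$.

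The length of $\mathcal T_j$ is $c\Lambda^{10}2^j$. Remove a time $3\ell$ after its start and after each escape. What remains contains an interval with integer ends and length $\theta_j\ge c\Lambda^32^j$, during which $u$ stays in one cell. The indices $k^j$ of this cell satisfy

$$
k(Ms_j)\le k^j\le k(Ms_{j-1}). \tag{9}
$$

Put $\gamma_j=\Lambda^{-3}4^{-j}$. For large $\Lambda$ this exceeds $2(C_1\Lambda/\theta_j)^2$. Apply Lemma 3, then Lemma 1 with $y_1=x-(j+1)n$ and $y_2=x+(j+1)n$, and then Lemma 4(a). We obtain a sealed equilibrium $w^j$ on a segment $I_j$, in the traps $k^j$, at the force

$$
G_j=F+(T/N)^{2/3}-\eta-\gamma_j .
$$

Its linearization satisfies $\mathcal L_j\le0$. We have $I_j\subset I_{j+1}$, and $k^{j+1}\le k^j$ by (9). Lemma 4(b) gives

$$
\|(w^{j+1}-w^j)_+\|_2\le\rho_j,\qquad \rho_j=(N\gamma_j/\mu)^{1/2}=2^{-j}\rho_0, \tag{10}
$$

where $\rho_0\le C\Lambda^{-1/2}$.

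*Step 3: the noise of the second line.* Call $[\max(s_{j+1},0),s_j]$ stage $j$. The stages occur in the order $J,J-1,\dots,0$. During stage $j$, let $Z$ solve

$$
dZ=(\mathcal L_j-\kappa)Z\,dt+\sqrt{2T'}\,dB'
$$

on the interior of $I_j$. It starts from zero in stage $J$ and is restricted to the smaller segment at each change of stage. If $T'=0$, then $Z=0$.

For every pair $(x,t_1)$ such that $x$ does not escape during $\mathcal T_0$, the construction of Step 2 uses only the sample and $u$. Given these, $Z$ is a centred Gaussian process. Its propagator over a time $s$ has $\ell^2$ norm at most $e^{-\kappa s}$, so each component has variance at most $T'/\kappa$. Therefore

$$
\Pr\big(|Z_y(t)|>\kappa/2\big)\le2e^{-C_2\Lambda/8}.
$$

Take a union bound over $x$, $t_1$, $y$ and a time grid of mesh $\eta$, which makes at most $e^{13\Lambda}$ choices. On each grid interval, the noise oscillates by more than $\kappa/4$ with probability at most $C\exp(-ce^\Lambda)$, and the drift is at most $C\|Z\|_\infty$. For large $C_2$ we conclude that $|Z_y(t)|\le\kappa$ at all times and for all these pairs, except with probability $e^{-5\Lambda}$.

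*Step 4: the second line is held back.* During stage $j$, put $\chi=u'-w^j-Z$ on the interior of $I_j$. At the ends of $I_j$ we have $u'\le w^j$, by (7), (9) and sealing. Taylor's formula and (5) give

$$
\begin{aligned}
\dot\chi_y&\le(\mathcal L_j\chi)_y+\tfrac A2(\chi_y+Z_y)^2+\kappa Z_y+F'-G_j\\
&\le(\mathcal L_j\chi)_y+A\chi_y^2+\gamma_j .
\end{aligned}
$$

Let $D=\|\chi_+\|_2$. The off-diagonal entries of $\mathcal L_j$ are nonnegative, so $\chi_+\cdot\mathcal L_j\chi\le\chi_+\cdot\mathcal L_j\chi_+\le0$. It follows that

$$
\dot D\le AD^2+\sqrt N\gamma_j\le AD^2+\mu\rho_j^2 . \tag{11}
$$

At the start of stage $J$ we have $D=0$. Indeed, if this stage starts at time zero, then $u'_y=a_{y,0}\le w^J_y$. Otherwise every site of the window escapes during $\mathcal T_{J+1}$, and (7) gives $u'_y(s_{J+1})<b_{y,k^J_y-1}<w^J_y$.

We claim that $D\le4\rho_j$ throughout stage $j$. If this holds in stage $j+1$, then by (10) stage $j$ starts with $D\le4\rho_{j+1}+\rho_j=3\rho_j$. The stage lasts at most $2^j\varepsilon$. As long as $D\le4\rho_j$, (11) bounds the increase of $D$ by

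$$
2^j\varepsilon(16A+\mu)\rho_j^2=\varepsilon\rho_0(16A+\mu)\,\rho_j<\rho_j .
$$

The claim follows by descending induction from $J$.

At the end of stage $0$, Lemma 4(a) and $k^0_x=k_x(Mt_0)$ give

$$
u'_x(t_1)\le w^0_x+4\rho_0+\kappa\le b_{x,k_x(Mt_0)}-r+C\Lambda^{-1/3}.
$$

For large $\Lambda$ this contradicts (8). The four exceptional events have total probability at most $4e^{-5\Lambda}\le e^{-4\Lambda}$. ∎

*Proof of the theorem.* It remains to pass to the steady state. Let $\bar u$ be the centre of mass. The force $f$ is bounded and $-\nabla^2$ has spectral gap at least $c/L^2$. Itô's formula then gives $\langle\|u-\bar u\|_2^2\rangle\le CL^5$ at all times.

Solutions of (1) with the same noise preserve their order, which is the no-passing rule [12]. Put $m_+(t)=\langle\max_xu_x(t)\rangle$ and $m_-(t)=\langle\min_xu_x(t)\rangle$. Enclose $u(t)$ between the nearest translates of $u(0)$ by multiples of $P$, and use the Markov property. This shows that $m_++P$ is subadditive and $m_--P-\ell$ is superadditive. Since $m_+-m_-\le CL^{5/2}$, the velocity exists and satisfies

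$$
m_-(t)-P-\ell\le vt\le m_+(t)+P .
$$

By no-passing it is independent of the initial condition. In particular, $|\langle\bar u(t)\rangle-vt|\le Ce^{3\Lambda}$ for all $t$.

Average (6) at $t=e^{5\Lambda}$. The centres of mass have bounded drift, so by Cauchy–Schwarz the exceptional event contributes at most $CMte^{-2\Lambda}$. Under condition (5) we obtain

$$
v(F',T')\le M\,v(F,T)+e^{-\Lambda}. \tag{12}
$$

Recall that $N\le C\Lambda^2$, and note that $\eta\le T^{2/3}e^{-\Lambda/3}$. For the lower bound in (2), give $u$ the parameters $(F,T)$ and $u'$ the parameters $(F+\delta_-,0)$. For the upper bound, give $u$ the parameters $(F+\delta_+,0)$ and $u'$ the parameters $(F,T)$. Condition (5) holds in both cases if $c$ is small and $C$ is large. ∎

Finally, we check the two zero-temperature facts used in Section 2. For $|F-F_c|\le2$, all initial velocities are positive, so by no-passing they stay nonnegative. Below $F_c$, some configuration holds $F$, and a translate of it by a multiple of $P$ blocks the line. Hence $v=0$. Above $F_c$, every configuration has a site with velocity at least $F-F_c$. Hence $v\ge(F-F_c)/L$.

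## 6. Conclusion

For an elastic line in a smooth, strong random potential, temperature near depinning is equivalent to an extra force $T^{2/3}$, up to logarithmic factors in force and time. The rounding exponent is therefore $\psi=2\beta/3$. For this class of potentials, this proves the relation suggested in Refs. [3,4] and answers the question raised in Ref. [1]. The randomness of the medium enters only through Lemma 1, which confines every bottleneck to a logarithmic length. That lemma has no counterpart for the washboard of Ref. [7].

The proof does not compute $\beta$. Its powers of $\Lambda$ are not optimized, so it allows logarithmic corrections such as those proposed in Refs. [6,7] without identifying them. It treats sizes up to any power of $1/T$, but not the limit $L\to\infty$ at fixed $T$. Weak pinning and interfaces of higher dimension are not covered.

## References

[1] S. Bustingorry, A. B. Kolton, A. Rosso, W. Krauth and T. Giamarchi, *Thermal effects in the dynamics of disordered elastic systems*, Physica B **404**, 444 (2009).

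[2] S. Bustingorry, A. B. Kolton and T. Giamarchi, EPL **81**, 26005 (2008); arXiv:0707.0345.

[3] D. S. Fisher, Phys. Rev. B **31**, 1396 (1985).

[4] A. A. Middleton, Phys. Rev. B **45**, 9465 (1992).

[5] S. Bustingorry, A. B. Kolton and T. Giamarchi, Phys. Rev. E **85**, 021144 (2012); arXiv:1204.0772.

[6] V. H. Purrello, J. L. Iguain, A. B. Kolton and E. A. Jagla, Phys. Rev. E **96**, 022112 (2017); arXiv:1704.01489.

[7] A. B. Kolton and E. A. Jagla, *Thermally rounded depinning of an elastic interface on a washboard potential*, arXiv:2008.00534.

[8] X. Cao, S. Bouzat, A. B. Kolton and A. Rosso, *Localization of soft modes at the depinning transition*, arXiv:1705.10289.

[9] G. Russo, E. E. Ferrero, A. B. Kolton, A. Rosso and D. Vandembroucq, *Activation and avalanche length scales in the finite-temperature creep of an elastic interface*, arXiv:2604.17600.

[10] E. E. Ferrero, S. Bustingorry and A. B. Kolton, Phys. Rev. E **87**, 032122 (2013).

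[11] S. Kaplan, Comm. Pure Appl. Math. **16**, 305 (1963).

[12] A. A. Middleton, Phys. Rev. Lett. **68**, 670 (1992).
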